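\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\li}{li}

\title{On Average Orbit Lengths in Residue Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We use convexity to give a short proof of the theorem of
I.~E.~Shparlinski which, under the Extended Riemann Hypothesis, refutes a
conjecture of V.~I.~Arnold on the average multiplicative order of a fixed
integer. Apart from Hooley's theorem on primitive roots, the proof is
elementary and self-contained. It needs no sieve and no exceptional sets, and
it gives a stronger bound. We also show that a weighted form of the argument
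yields the sharp lower bound of P.~Kurlberg and C.~Pomerance.
\end{abstract}

\section{Introduction}

Among the dynamical systems studied by V.~I.~Arnold~\cite{Arn} is the map
$x\mapsto gx$ of the residue ring $\Z_\ell$, where $g$ is a fixed integer with
$|g|\ge 2$ and $\gcd(g,\ell)=1$. Every invertible residue lies on an orbit of
length $t_g(\ell)$, the multiplicative order of $g$ modulo $\ell$. Put
$$
T_g(L)=\frac1L\sum_{\substack{\ell\le L\\ \gcd(g,\ell)=1}}t_g(\ell).
$$
Arnold predicted that $T_g(L)$ is asymptotic to a constant multiple of
$L/\log L$.

I.~E.~Shparlinski~\cite[Theorem~3.4]{Shp} refuted this under the
{\it Extended Riemann Hypothesis\/} (ERH), that is, the Riemann Hypothesis
for Dedekind zeta functions. He proved that if $g$ is not a square, then
\begin{equation}
\label{eq:Shp}
T_g(L)\ge\frac{L}{\log L}\exp\left(C(g)(\log\log\log L)^{3/2}\right)
\end{equation}
for some $C(g)>0$ and all large $L$, and he suggested that the exponent $3/2$
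could be raised to $2+o(1)$. (The equidistribution estimates in finite fields
that form the other part of~\cite{Shp} are independent of this theorem, and we
do not discuss them.) Later P.~Kurlberg and C.~Pomerance~\cite{KP} showed,
also under the ERH, that
\begin{equation}
\label{eq:KP}
T_g(L)=\frac{L}{\log L}
\exp\left((B+o(1))\frac{\log\log L}{\log\log\log L}\right),
\end{equation}
where
$$
B=e^{-\gamma}\prod_{q\ \mathrm{prime}}\left(1-\frac{1}{(q-1)^2(q+1)}\right)
$$
and $\gamma$ is Euler's constant. The upper bound in~\eqref{eq:KP} comes from
the mean value of the {\it Carmichael function\/} $\lambda(\ell)$, which was
estimated by P.~Erd\H{o}s, C.~Pomerance and E.~Schmutz~\cite{EPS}. For
unconditional results with a further average over $g$, see~\cite{Kim,LS}.

Both lower bounds use moduli $\ell=p_1\cdots p_k$ for which the orders
$t_g(p_i)$ are large. The difficulty is that $t_g(\ell)$ is governed by the
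least common multiple of these orders, and the numbers $p_i-1$ have common
factors. Both proofs deal with this by constructing a set of moduli in which
{\it every\/} $\gcd(p_i-1,p_j-1)$ is small. In~\cite{Shp} the moduli with a
gcd above $3^k$ are counted and removed. This takes the Brun--Titchmarsh
inequality, an estimate for weighted sums over primes in progressions, and
separate arguments for very large gcds and for repeated primes. In~\cite{KP}
the set is built in four stages, with the help of four lemmas from~\cite{EPS}.

Here we observe that nothing has to be removed. For random primes $p$ and $q$
the mean of $\log\gcd(p-1,q-1)$ is bounded, and the inequality between the
arithmetic and geometric means turns this into a lower bound for the mean of
the least common multiple:
$$
\begin{array}{c}
\fbox{Chebyshev-type bound for primes $p\equiv1\pmod d$}\\
\Downarrow\\
\fbox{bounded mean of $\log\gcd(p-1,q-1)$}\\
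\Downarrow\\
\fbox{large mean of $\lcm(p_1-1,\ldots,p_k-1)$}
\end{array}
$$
Section~\ref{sec:main} contains the whole proof of~\eqref{eq:Shp}, with $3/2$
replaced by $2$. As in~\cite{Shp}, the ERH enters through the theorem of
C.~Hooley~\cite{Hool}, and this is the only result quoted in that proof.
Section~\ref{sec:sharp}, which is not needed for~\eqref{eq:Shp}, shows that the
same idea gives the lower bound in~\eqref{eq:KP} for fixed $g$. Since both
bounds follow from~\cite{KP}, our contribution is the method of proof.

Several ingredients are borrowed. The choice of moduli in
Section~\ref{sec:main} and the use of the inequality~\eqref{eq:lcm} below come
from~\cite{Shp}. The same inequality, with the fact that the logarithm of a gcd
is typically bounded, is used for uniformly distributed integers by
G.~Alsmeyer, Z.~Kabluchko and A.~Marynych~\cite{AKM}; see also~\cite{FF}.
Lemma~\ref{lem:AP} rests on a device of P.~Erd\H{o}s~\cite{Erd}. In
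Section~\ref{sec:sharp}, the splitting of $p-1$, the set of admissible primes
and the number of prime factors follow~\cite{EPS,KP}.

\section{Orbit lengths in residue rings}
\label{sec:main}

\subsection{Preliminaries}

The letters $p$ and $q$ always denote primes. The constants $C_1,C_2,C_3$ are
positive. They, and the constants implied by $O$, $\ll$ and $\gg$, depend at
most on $g$; in particular they never depend on $k$. All random variables take
finitely many values, and $\E$ denotes expectation.

\subsection{Background on primes}

The following is the theorem of Hooley~\cite{Hool}.

\begin{lemma}
\label{lem:Hooley}
Assume the ERH, and let $g$ be an integer with $|g|\ge2$ which is not a square.
Then $g$ is a primitive root modulo $(A(g)+o(1))x/\log x$ primes $p\le x$ as
$x\to\infty$, where $A(g)>0$.
\end{lemma}

In place of a sieve we use a Chebyshev-type bound. It loses a factor $\log d$,
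but it holds for every modulus $d\ge 2$.

\begin{lemma}
\label{lem:AP}
For any real $x\ge4$ and any integer $d\ge2$, the number $R$ of primes
$p\in(x/2,x]$ with $p\equiv1\pmod d$ satisfies
$$
R\le 6\,\frac{\log d}{d}\cdot\frac{x}{\log x}.
$$
\end{lemma}

\begin{proof}
Let $N=\lfloor x/d\rfloor$ and
$$
K=\frac{d^N}{N!}\prod_{n=1}^N(dn+1)\le d^N(d+1)^N\le d^{3x/d}.
$$
Then $K$ is an integer. Indeed, a prime $q\mid d$ occurs in $N!$ at most $N$
times, while for $q\nmid d$ each power $q^a$ divides exactly
$\lfloor N/q^a\rfloor$ of the numbers $n\le N$ and at least as many of the
numbers $dn+1$. Each prime counted by $R$ is one of the factors $dn+1$ and
exceeds $x/2\ge N$, so it divides $K$. Hence
$x^{R/2}\le(x/2)^R\le K\le d^{3x/d}$.
\end{proof}

\subsection{Least common multiples of random integers}

\begin{lemma}
\label{lem:lcm}
Let $k\ge 2$ and let $a_1,\ldots,a_k$ be random positive integers. Suppose that
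for all $i<j$ and $d\ge2$, the probability that $d$ divides both $a_i$ and
$a_j$ is at most $\delta_d$. Then
$$
\E\,\frac{\lcm(a_1,\ldots,a_k)}{a_1\cdots a_k}
\ge\exp\Bigl(-k^2\sum_{d\ge2}\delta_d\log d\Bigr).
$$
\end{lemma}

\begin{proof}
Let $Z$ be the ratio on the left. We have
\begin{equation}
\label{eq:lcm}
Z\ge\prod_{i<j}\frac1{\gcd(a_i,a_j)},
\end{equation}
since if a prime occurs in the $a_i$ with exponents $e_1\ge\cdots\ge e_k$,
after reordering, then $e_2+\cdots+e_k\le\sum_{i<j}\min(e_i,e_j)$.
The event $\gcd(a_i,a_j)=d$ has probability at most $\delta_d$, so
$\E\log Z\ge-k^2\sum_{d\ge2}\delta_d\log d$. Finally,
$\E Z\ge\exp(\E\log Z)$ by the inequality between the arithmetic and geometric
means.
\end{proof}

\subsection{Lower bound for the average order}

\begin{theorem}
\label{thm:main}
Assume the ERH, and let $g$ be an integer with $|g|\ge2$ which is not a square.
There is a constant $C(g)>0$ such that, for all sufficiently large $L$,
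$$
T_g(L)\ge\frac{L}{\log L}\exp\left(C(g)(\log\log\log L)^{2}\right).
$$
\end{theorem}

\begin{proof}
Let $\cP(x)$ be the set of primes in $(x/2,x]$ for which $g$ is a primitive
root. By Lemma~\ref{lem:Hooley} there is an integer $h\ge2$, depending only on
$g$, such that
\begin{equation}
\label{eq:dense}
\#\cP(x)\gg x/\log x,\qquad x\ge2^h.
\end{equation}

Let $2\le k\le\log\log L$, and let $x_1,\ldots,x_k\ge2^h$ have product $L$.
Choose $p_i\in\cP(x_i)$ uniformly and independently. By~\eqref{eq:dense} and
Lemma~\ref{lem:AP}, an integer $d\ge2$ divides $p_i-1$ with probability
$O(d^{-1}\log d)$. As $\sum d^{-2}(\log d)^3$ converges, Lemma~\ref{lem:lcm}
gives
$$
\E\,\frac{\lcm(p_1-1,\ldots,p_k-1)}{(p_1-1)\cdots(p_k-1)}\ge e^{-C_1k^2}.
$$
The integer $\ell=p_1\cdots p_k$ is at most $L$ and is coprime to $g$. Whether
or not the $p_i$ are distinct, $t_g(\ell)$ is a multiple of each
$t_g(p_i)=p_i-1$. Since $p_i-1\ge x_i/4$, we obtain from~\eqref{eq:dense} that
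\begin{equation}
\label{eq:box}
\begin{split}
\sum_{p_1\in\cP(x_1),\ldots,p_k\in\cP(x_k)}t_g(p_1\cdots p_k)
&\ge e^{-C_1k^2}\prod_{i=1}^k\frac{x_i\,\#\cP(x_i)}{4}\\
&\ge\frac{e^{-C_2k^2}L^2}{\log x_1\cdots\log x_k}.
\end{split}
\end{equation}

Now put $J=\lfloor\sqrt{\log L}\rfloor$ and sum~\eqref{eq:box} over all choices
$$
x_i=2^{j_i},\quad h\le j_i\le J\quad(1\le i<k),
\qquad x_k=\frac{L}{x_1\cdots x_{k-1}},
$$
with integers $j_i$. These are admissible for large $L$, because
$x_k\ge L\,2^{-kJ}\ge L^{1/2}$. A tuple $(p_1,\ldots,p_k)$ determines
$j_1,\ldots,j_{k-1}$, and each $\ell$ arises from at most $k!\le e^{k^2}$
tuples. Also $\log x_i\le j_i$ for $i<k$ and $\log x_k\le\log L$. Therefore
$$
T_g(L)\ge\frac{e^{-C_2k^2}}{k!}\,\frac{L}{\log L}
\Biggl(\sum_{j=h}^J\frac1j\Biggr)^{k-1}
\ge\frac{L}{\log L}\,e^{-C_3k^2}(\log\log L)^{k-1},
$$
as the sum over $j$ is at least $\frac13\log\log L$ for large $L$.
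With $w=\log\log\log L$ and $k=\lfloor w/(2C_3)\rfloor$ we have
$$
(k-1)w-C_3k^2=\frac{w^2}{4C_3}+O(w),
$$
and the theorem follows with $C(g)=1/(5C_3)$.
\end{proof}

This proves~\eqref{eq:Shp}, and also the sharper bound suggested in~\cite{Shp}.

\section{The sharp lower bound}
\label{sec:sharp}

\subsection{Preliminaries}

The factor $e^{-C_1k^2}$ above is mostly due to small common divisors. If we
discard the small prime factors of each $p_i-1$ before applying
Lemma~\ref{lem:lcm}, we can afford a much larger $k$.

In this section $g$ is any fixed integer with $|g|\ge2$, the ERH is assumed,
and $o(1)$ refers to $L\to\infty$. We put
$$
y=\log\log L,\qquad z=y(\log y)^5,
$$
and write $p-1=s(p)u(p)$, where all prime factors of $s(p)$ are at most $z$ and
all prime factors of $u(p)$ exceed $z$. Let $\cQ$ be the set of primes
$p\nmid g$ with $u(p)\mid t_g(p)$.

\subsection{Background on shifted primes}

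We quote two consequences of the ERH. The first, see~\cite[Corollary~13.8]{MV},
is that uniformly for $x\ge2$ and $d\ge1$,
\begin{equation}
\label{eq:PNT}
\#\{p\le x:\ p\equiv1\ (\mathrm{mod}\ d)\}
=\frac{\li x}{\varphi(d)}+O(x^{1/2}\log x).
\end{equation}
The second is obtained by Hooley's method in~\cite[Theorem~6]{KP}: for large
$x$ and $1\le H\le\log x$,
\begin{equation}
\label{eq:index}
\#\Bigl\{p\le x:\ p\nmid g,\ t_g(p)\le\frac{p-1}{H}\Bigr\}
\ll\frac{x}{H\log x}+\frac{x\log\log x}{(\log x)^2}.
\end{equation}

\begin{lemma}
\label{lem:S}
Uniformly for $x\ge\exp(y^2)$,
$$
S(x):=\sum_{p\in\cQ,\ p\le x}\frac1{s(p)}=(B+o(1))\frac{x}{\log x\log y}.
$$
\end{lemma}

\begin{proof}
Let $f$ be the multiplicative function given, for $a\ge1$, by
$f(q^a)=q^{-a}-q^{1-a}$ if $q\le z$ and $f(q^a)=0$ if $q>z$. Then
$$
\frac1{s(p)}=\sum_{d\mid p-1}f(d),\qquad
\sum_{d\ge1}|f(d)|=\prod_{q\le z}2\le x^{1/4}
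$$
for large $L$. Hence~\eqref{eq:PNT} gives
$$
\sum_{p\le x}\frac1{s(p)}
=\li x\prod_{q\le z}\left(1-\frac{q}{q^2-1}\right)+O(x^{3/4}\log x).
$$
Since
$$
1-\frac{q}{q^2-1}=\left(1-\frac1q\right)\left(1-\frac1{(q-1)^2(q+1)}\right)
$$
and $\log z\sim\log y$, the product is $(B+o(1))/\log y$ by Mertens' formula.
If $p\nmid g$ and $p\notin\cQ$, then $(p-1)/t_g(p)$ has a prime factor greater
than $z$. So by~\eqref{eq:index} with $H=z$, the primes $p\le x$ outside $\cQ$
contribute only $O(x/(y\log x))$.
\end{proof}

\subsection{A weighted choice of primes}

\begin{theorem}
\label{thm:sharp}
Assume the ERH. For every fixed integer $g$ with $|g|\ge2$,
$$
T_g(L)\ge\frac{L}{\log L}
\exp\left((B+o(1))\frac{\log\log L}{\log\log\log L}\right).
$$
\end{theorem}

\begin{proof}
Let $k=\lfloor By/\log y\rfloor$ and $\cR=\cQ\cap(\exp(y^2),L^{1/(2k)}]$.
By Lemma~\ref{lem:S} and partial summation,
$$
W:=\sum_{p\in\cR}\frac1{p\,s(p)}=(1+o(1))k.
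$$
Choose $p_1,\ldots,p_k\in\cR$ independently, taking $p$ with probability
$1/(Wp\,s(p))$. Put $x=L/(p_1\cdots p_k)$, so that $L^{1/2}\le x\le L$. Then
choose $p_0\in\cQ\cap(x/2,x]$, taking $p$ with probability $1/(V(x)s(p))$,
where by Lemma~\ref{lem:S}
$$
V(x):=S(x)-S(x/2)\gg\frac{x}{\log x\log y}.
$$

No integer $d$ with $2\le d\le z$ divides any $u(p_i)$. For $d>z$ we claim
that $d\mid u(p_i)$ with probability $O(d^{-1}\log d\log y)$. For $i=0$ this
holds conditionally on any $p_1,\ldots,p_k$, by Lemma~\ref{lem:AP} and the
bound for $V(x)$. For $i\ge1$ it follows from $W\gg y/\log y$ and
$$
\sum_{\substack{p\le L\\ p\equiv1\ (\mathrm{mod}\ d)}}\frac1p
\ll\frac{y\log d}{d},
$$
which is Lemma~\ref{lem:AP} summed over dyadic intervals. Now
$$
(k+1)^2(\log y)^2\sum_{d>z}\frac{(\log d)^3}{d^2}
\ll\frac{k^2(\log y)^5}{z}=\frac{k^2}{y}=o(k),
$$
so Lemma~\ref{lem:lcm} gives
\begin{equation}
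\label{eq:mean}
\E\,\frac{\lcm(u(p_0),\ldots,u(p_k))}{u(p_0)\cdots u(p_k)}\ge e^{-o(k)}.
\end{equation}

A given tuple $(p_0,\ldots,p_k)$ is chosen with probability
$$
\frac{x}{W^kL\,V(x)\,s(p_0)\cdots s(p_k)}
\ll\frac{\log L\log y}{W^kL\,s(p_0)\cdots s(p_k)}.
$$
Its product $\ell=p_0\cdots p_k$ lies in $(L/2,L]$ and is coprime to $g$, and
the least common multiple in~\eqref{eq:mean} divides $t_g(\ell)$. Moreover
$$
\prod_{i=0}^k s(p_i)u(p_i)=\prod_{i=0}^k(p_i-1)
\ge\ell\,\bigl(1-e^{-y^2}\bigr)^{k+1}\gg L.
$$
Each $\ell$ arises from at most $(k+1)!$ tuples, so the left side
of~\eqref{eq:mean} is
$$
\ll\frac{\log L\log y}{W^kL^2}\,(k+1)!\,L\,T_g(L).
$$
By Stirling's formula $W^k/(k+1)!=e^{(1+o(1))k}$. Comparing
with~\eqref{eq:mean}, we conclude that
$T_g(L)\ge e^{(1+o(1))k}L/\log L$.
\end{proof}

Since $t_g(\ell)\le\lambda(\ell)$, Theorem~\ref{thm:sharp} and the upper bound
of~\cite{EPS} give~\eqref{eq:KP} for fixed $g$. In~\cite{KP} this formula is
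proved uniformly for $1<|g|\le\log L$; we have not pursued such uniformity.

\section{Further remarks}

The proof of Theorem~\ref{thm:main} uses the ERH only
through~\eqref{eq:dense}. Thus if a set of primes has $\gg x/\log x$ elements
in $(x/2,x]$ for all large $x$, the same proof shows unconditionally that the
integers $\ell\le L$ composed of these primes satisfy
$$
\frac1L\sum_{\ell}\lambda(\ell)\ge\frac{L}{\log L}
\exp\left(c(\log\log\log L)^2\right)
$$
for large $L$, where $c>0$ depends on the set.

Nor are primitive roots essential. It suffices that, for some fixed $\kappa>0$
and all large $x$, we have $t_g(p)\ge\kappa p$ for $\gg x/\log x$ primes
$p\in(x/2,x]$. One then applies Lemma~\ref{lem:lcm} to the divisors $t_g(p_i)$
of $p_i-1$.

Finally, a proof of the ERH has very recently been announced~\cite{OAI}. We
have not examined it and make no use of it. If it is correct, the hypothesis
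can be deleted from both theorems.

\end{document}
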